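\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\spr}{\mathcal{B}}
\newcommand{\dspr}{\mathcal{B}^{\Delta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Hilb}{Hilb}

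\title{Springer actions on spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M15; Secondary: 55P91, 55S10, 05E10}
\keywords{Springer theory, $\Delta$-Springer varieties, homotopy actions, Steenrod operations}

\begin{document}

\begin{abstract}
By a theorem of Rossmann, the Weyl group acts on a Springer fiber up to homotopy. Treumann recorded the open problem of whether this comes from an action on a space homotopy equivalent to the fiber. We show that the answer is negative, already for Jordan type $(3,2)$. We determine all two-row $\Delta$-Springer varieties whose Springer action comes from such a space. Among the two-row Springer fibers, these are the ones of type $(n)$, $(n-1,1)$ and $(2,2)$. We also give counterexamples with any number $s\geq2$ of rows, and one in type $E_8$. In the positive direction, we prove that one-column $\Delta$-Springer varieties are homotopy equivalent to varieties of spanning line configurations.
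\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Springer \cite{spr76,spr78} discovered that the Weyl group $W$ of a complex reductive group acts on the cohomology of every Springer fiber $\spr_e$, and that all irreducible representations of $W$ arise in this way. The construction is indirect: the action on cohomology is not induced by an action on the variety $\spr_e$.

Several authors have brought the action closer to the space. Kazhdan--Lusztig \cite{KL80} attached a self homotopy equivalence of $\spr_e$ to each simple reflection, and Slodowy \cite{Slo80} gave a construction by monodromy. Rossmann \cite{Ros95} lifted the Springer action to a homomorphism from $W$ to the group of homotopy classes of self-equivalences of $\spr_e$. In his account of this result, Treumann \cite[Introduction]{Tre09} points out that such a homotopy action is weaker than an action of $W$ on a space homotopy equivalent to $\spr_e$, and he records the existence of such a space as an open problem. The general obstruction theory for questions of this kind is due to Cooke \cite{Coo78}. Its obstructions lie in cohomology groups of $W$, so they are invisible with rational coefficients.

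In type $A$, the Springer fibers for two-row partitions have explicit topological models inside a product of $2$-spheres \cite{Kho04,Weh09,Rus11}, and the Springer action on homology is obtained by permuting the spheres \cite{RuTy11,Rus11}. Saunders--Wilbert \cite{SW22} found similar models for exotic Springer fibers. Lacabanne--Vaz--Wilbert \cite{LVW24} extended the picture to the two-row case of the $\Delta$-Springer varieties of Griffin--Levinson--Woo \cite{GLW24}, a family which interpolates between ordinary and exotic Springer fibers.

\subsubsection*{Motivation}

Our starting point is the method of \cite{LVW24}. There a $\Delta$-Springer variety is embedded in the Cautis--Kamnitzer variety, which is homeomorphic to a product of spheres, and its homology becomes an explicit lattice in the homology of this product. The symmetric group acts on the product and preserves the lattice, although it does not preserve the subspace. It is natural to try to replace the subspace by a symmetric one, and this leads to the following notion.

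\begin{defn*}
Let $\spr$ be a space, and let $W$ act on $H^*(\spr)$. The action is \emph{realizable} if there are a space $X$ with a continuous $W$-action and a homotopy equivalence between $X$ and $\spr$ which is $W$-equivariant on cohomology.
\end{defn*}

A positive solution of Treumann's problem would make every Springer action realizable. We use the embedding in both directions. It produces symmetric models in some cases, and in the others its explicit homology classes detect an obstruction.

\subsubsection*{What we do in this paper}

The $\Delta$-Springer variety $\dspr_{n,\nu,s}$ depends on a partition $\nu$ with at most $s$ parts and an integer $n\geq|\nu|$, see Definition~\ref{def:delta}. The group $S_n$ acts on its cohomology. For $n=|\nu|$ we recover the Springer fiber $\spr_\nu$ and its Springer action. In Section~\ref{sec:two-row} we treat the two-row case completely.

\begin{mainthm}[Theorem~\ref{thm:two-row}]
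Let $\nu=(a,b)$ with $a\geq b\geq0$. The action of $S_n$ on $H^*(\dspr_{n,\nu,2})$ is realizable if and only if $b=0$, or $\nu=(1,1)$, or $n=a+b$ and either $b=1$ or $\nu=(2,2)$.

In particular, the Springer action on a two-row Springer fiber is realizable exactly for the partitions $(n)$, $(n-1,1)$ and $(2,2)$.
\end{mainthm}

Thus Treumann's problem has a negative answer: Rossmann's homotopy action of $S_5$ on the surface $\spr_{(3,2)}$ does not come from an action on any space. In Section~\ref{sec:further} we show that, for any fixed number $s\geq2$ of rows, the answer is negative for almost all partitions.

\begin{mainthm}[Theorem~\ref{thm:long}]
Let $\lambda$ be a partition with $s\geq2$ rows, each of length at least $2s^2$. Then the Springer action on $H^*(\spr_\lambda)$ is not realizable.
\end{mainthm}

Outside type $A$ the answer can be negative even for a curve.

\begin{mainthm}[Theorem~\ref{thm:E8}]
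The Springer action on the subregular Springer fiber of type $E_8$ is not realizable.
\end{mainthm}

Our main positive result concerns the variety $X_{n,k}$ of $n$-tuples of lines spanning $\C^k$, introduced by Pawlowski--Rhoades \cite{PR19}. Its cohomology ring is known to agree with that of $\dspr_{n,(1^k),k}$, and the relation between the two spaces is raised among the open problems in \cite[Section 8]{GLW24}.

\begin{mainthm}[Theorem~\ref{thm:spanning}]
There is an explicit embedding of $\dspr_{n,(1^k),k}$ in $X_{n,k}$ which is a homotopy equivalence. It identifies the action on cohomology with the one given by permuting the lines.
\end{mainthm}

\begin{rem*}
The obstruction behind Main Theorems A and B is developed in Section~\ref{sec:obstruction}. Modulo norms for a $p$-cycle, a symmetric relation in the cohomology ring becomes a sum of two terms. A Steenrod operation gives these terms different weights, so each must vanish separately, and we exhibit homology classes on which one of them does not. The idea that Steenrod operations recover a grading on localized equivariant cohomology comes from Dwyer--Wilkerson \cite{DW88}. Main Theorem C uses a different method, which is due to Carlsson \cite{Car81}.

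We do not classify the realizable cases with three or more rows. In the realizable cases we do not compare our actions with Rossmann's beyond their effect on cohomology.
\end{rem*}

\subsubsection*{Conventions}

Varieties are complex and carry the classical topology. Homology and cohomology are singular, with integer coefficients unless indicated. We normalize the Springer action so that it is trivial on $H^0$. We write $e_d(S)$ for the $d$th elementary symmetric polynomial in the variables $x_i$ with $i\in S$, and $e_d$ when $S$ consists of all indices.

\section{\texorpdfstring{$\Delta$}{Delta}-Springer varieties and products of projective spaces}

\subsection{Definition and basic results}

Let $\epsilon_1,\ldots,\epsilon_s$ be the standard basis of $\C^s$. Let $z$ be the endomorphism of $\C^s[u]$ which kills $\C^s$ and sends $\epsilon_iu^j$ to $\epsilon_iu^{j-1}$ for $j>0$. The \emph{Cautis--Kamnitzer variety} is the projective variety
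\[
Y_n=\{0=F_0\subset F_1\subset\dots\subset F_n\subset\C^s[u]\mid \dim F_i=i,\ zF_i\subseteq F_{i-1}\}.
\]
For a partition $\nu$ with at most $s$ parts, put $E_\nu=\spn(\epsilon_iu^j\mid j<\nu_i)$.

\begin{defn}\label{def:delta}
Let $n\geq|\nu|$ and $m=n-|\nu|$. The \emph{$\Delta$-Springer variety} is
\[
\dspr_{n,\nu,s}=\{F_\bullet\in Y_n\mid E_\nu\subseteq F_n\}.
\]
\end{defn}

Put $\lambda=\nu+(m^s)$. Every such flag satisfies $F_n\subseteq z^{-m}E_\nu=E_\lambda$. The operator $z$ has Jordan type $\lambda$ on $E_\lambda$, and $z^mE_\lambda=E_\nu$. Hence $\dspr_{n,\nu,s}$ is the variety denoted by $Y_{n,\nu,s}$ in \cite{GLW24} and by $\dspr_{\lambda,m}$ in \cite{LVW24}. For $m=0$ it is the Springer fiber $\spr_\nu$.

The next theorem collects results from \cite[Sections 1 and 2]{GLW24}. For Springer fibers they go back to \cite{DP81,Tan82,GP92}.

\begin{thm}\label{thm:GLW}
The following hold.
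\begin{enumerate}
\item The variety $\dspr_{n,\nu,s}$ has dimension $D=\sum_i(i-1)\nu_i+m(s-1)$.
\item Its cohomology is torsion free and equals $R=\Z[x_1,\ldots,x_n]/I$, where $x_i=-c_1(F_i/F_{i-1})$. The ideal $I$ is generated by the $x_i^s$ and by the $e_d(S)$ such that
\begin{equation}\label{eq:tanisaki}
|S|=n-j,\qquad d>n-j-\textstyle\sum_i\max(\nu_i-j,0)
\end{equation}
for some $j\geq0$. The group $S_n$ permutes the $x_i$. For $m=0$ this is the Springer action.
\item Give the $x_i$ degree $1$, and write $R_\lambda=H^*(\spr_\lambda)$. If $\lambda$ has $s$ rows, then $\Hilb(R_\lambda;q)=\sum_{i=1}^sq^{i-1}\Hilb(R_{\lambda^{(i)}};q)$, where $\lambda^{(i)}$ is obtained by removing a box from row $i$ and sorting.
\end{enumerate}
\end{thm}

We write $R^j=H^{2j}(\dspr_{n,\nu,s})$. Taking $j=0$ in \eqref{eq:tanisaki} shows that $e_d=0$ in $R$ for $d>m$.

\subsection{The topological model}

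Give $\C^s[u]$ the Hermitian form for which the $\epsilon_iu^j$ are orthonormal, and let $\ev_c\colon\C^s[u]\to\C^s$ be evaluation at $u=c$. The homeomorphism below is due to Cautis--Kamnitzer \cite{CK08a,CK08b}. We include the short proof because we also need the last assertion.

\begin{prop}\label{prop:CK}
Put $\ell_i=\ev_1(F_i\cap F_{i-1}^\perp)$. The map $\Phi\colon F_\bullet\mapsto(\ell_1,\ldots,\ell_n)$ is a homeomorphism from $Y_n$ to $(\PP^{s-1})^n$, and it identifies $x_i$ with the $i$th hyperplane class. Moreover, $\ell_1+\dots+\ell_n=\ev_0(F_n)$.
\end{prop}

\begin{proof}
Let $F$ be a finite-dimensional $z$-stable subspace. The space $z^{-1}F\cap F^\perp$ has dimension $s$. For two vectors $v,v'$ in it, we have
\[
\langle\ev_1v,\ev_1v'\rangle=\langle v,v'\rangle+\sum_{j\geq1}\bigl(\langle z^jv,v'\rangle+\langle v,z^jv'\rangle\bigr)=\langle v,v'\rangle,
\]
because $z^jv$ and $z^jv'$ lie in $F$. So $\ev_1$ maps this space isomorphically onto $\C^s$. Given $F_{i-1}$, the choices of $F_i$ therefore correspond bijectively to the lines $\ell_i$, and $F_i/F_{i-1}\cong\ell_i$. Thus $\Phi$ is a continuous bijection of compact Hausdorff spaces which matches the tautological line bundles.

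Finally, $\ell_1+\dots+\ell_n=\ev_1(F_n)$. This equals $\ev_0(F_n)$, since $F_n$ is $z$-stable and $\ev_0=\ev_1\circ(1-z)$.
\end{proof}

\subsection{Homology as a lattice of polynomials}

We identify $H_*((\PP^{s-1})^n)$ with the integer polynomials in $w_1,\ldots,w_n$ of degree less than $s$ in each variable, so that $\langle x^\alpha,f\rangle$ is the coefficient of $w^\alpha$ in $f$. By Theorem~\ref{thm:GLW}, the map $\Phi$ identifies $H_*(\dspr_{n,\nu,s})$ with the annihilator of $I$. This lattice is $S_n$-stable, and it contains every integer polynomial in its rational span.

\begin{lem}\label{lem:vandermonde}
Let $\lambda$ be a partition of $n$. Divide $w_1,\ldots,w_n$ into blocks whose sizes are the column lengths of $\lambda$. The product of the Vandermonde determinants of the blocks lies in $H_{2D}(\spr_\lambda)$.
\end{lem}

\begin{proof}
By symmetry we may take the blocks to be consecutive. The flags which refine the filtration of $E_\lambda$ by the kernels of the powers of $z$ lie in $\spr_\lambda$. They form a product of flag varieties, one for each column. Up to sign, the fundamental class of a flag variety is the Vandermonde determinant.
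\end{proof}

\begin{lem}\label{lem:two-row}
Let $s=2$ and $\nu=(a,b)$, so that $D=b+m$. The ideal $I$ is generated by the $x_i^2$, the $e_d$ with $d>m$, and the monomials of degree $D+1$. Consequently, $H_*(\dspr_{n,\nu,2})$ consists of the multilinear polynomials $f$ of degree at most $D$ such that $\partial^{m+1}f=0$, where $\partial=\sum_i\partial/\partial w_i$.
\end{lem}

\begin{proof}
The listed elements lie in $I$. Condition \eqref{eq:tanisaki} reads $d>m+j$ for $j\leq b$, it reads $d>D$ for $b\leq j\leq a$, and it reads $d>|S|$ for $j\geq a$. So only the first range needs attention. Modulo the $x_i^2$ we have
\[
\prod_{i\in S}(1+x_i)=\prod_{i=1}^n(1+x_i)\prod_{i\notin S}(1-x_i).
\]
Hence $e_d(S)$ lies in the ideal generated by $e_{d-j},\ldots,e_d$, and $d-j>m$. The last assertion follows because multiplication by $e_d$ is adjoint to $\partial^d/d!$ on multilinear polynomials.
\end{proof}

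\begin{exe}
The line diagram sums of \cite[Section 5]{LVW24} are products with one factor $w_i-w_j$ for each cup to the left of the cut line, and one factor $w_i$ for each cup crossing it. At most $m$ cups cross the cut line, so these products are killed by $\partial^{m+1}$.
\end{exe}

\section{Comparison with spanning line configurations}

Let $1\leq k\leq\min(n,s)$ and $U=E_{(1^k)}=\spn(\epsilon_1,\ldots,\epsilon_k)$. Write $\pr_U$ for the orthogonal projection onto $U$, and put
\[
\mathcal{X}=\{(\ell_1,\ldots,\ell_n)\in(\PP^{s-1})^n\mid\pr_U(\ell_1+\dots+\ell_n)=U\}.
\]
This open set is stable under $S_n$. For $s=k$ it is the variety $X_{n,k}$.

\begin{thm}\label{thm:spanning}
The map $\Phi$ restricts to a homotopy equivalence $\dspr_{n,(1^k),s}\to\mathcal{X}$ which is $S_n$-equivariant on cohomology. In particular, the action on $H^*(\dspr_{n,(1^k),s})$ is realizable.
\end{thm}

\begin{proof}
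Write $\spr=\dspr_{n,(1^k),s}$. By Proposition~\ref{prop:CK}, the map $\Phi$ identifies $\mathcal{X}$ with the set of $F_\bullet\in Y_n$ such that $\pr_U(F_n)=U$. This set contains $\spr$. We use a contracting flow, as in the theory of Slodowy slices.

For $0<\tau\leq1$, let $g_\tau$ multiply $\epsilon_iu^j$ by $\tau^{2j}$ if $i\leq k$ and by $\tau^{2j+1}$ if $i>k$. Since $zg_\tau=\tau^2g_\tau z$, this operator acts on $Y_n$. It is the identity on $U$ and commutes with $\pr_U$, so it preserves $\spr$ and $\mathcal{X}$. Consider the functions
\begin{align*}
\varphi(F_\bullet)&=\max_{i\leq k}\ \mathrm{dist}(\epsilon_i,F_n) &&\text{on }Y_n,\\
\psi(F_\bullet)&=\max_{i\leq k}\ \min\{|v|\mid v\in U^\perp,\ \epsilon_i+v\in F_n\} &&\text{on }\mathcal{X}.
\end{align*}
Both are continuous, the zero set of $\varphi$ is $\spr$, and $\varphi(g_\tau F_\bullet)\leq\tau\psi(F_\bullet)$. As $Y_n$ is compact, it follows that $g_\tau$ moves any compact subset of $\mathcal{X}$ into any given neighborhood of $\spr$ once $\tau$ is small.

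The pair $(Y_n,\spr)$ can be triangulated, so some neighborhood of $\spr$ inside $\mathcal{X}$ strongly deformation retracts onto $\spr$. A map from a disc to $\mathcal{X}$ which sends the boundary to $\spr$ can therefore be deformed, through such maps, into $\spr$. Hence the inclusion is a weak equivalence, and so a homotopy equivalence. It is equivariant on cohomology because the hyperplane classes restrict to the generators $x_i$.
\end{proof}

\section{An obstruction from Steenrod operations}\label{sec:obstruction}

Let $R=H^*(\dspr_{n,\nu,s})$. Fix a prime $p<n$, put $r=n-p$, and let $C$ be the group generated by the cycle $\sigma=(r+1\ \ r+2\ \cdots\ n)$. Put
\[
y=x_{r+1}\cdots x_n,\qquad e'_j=e_j(\{1,\ldots,r\}),\qquad
\widehat R^j=(R^j)^C/(1+\sigma+\dots+\sigma^{p-1})R^j.
\]
Let $P=\F_p[x_1,\ldots,x_r,y]$, with $y$ in degree $p$. There is an evident homomorphism of graded $\F_p$-algebras $P\to\widehat R=\bigoplus_j\widehat R^j$.

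\begin{thm}\label{thm:obstruction}
Assume that $s\leq p$, and that $m=0$ or $p=2$. Put $d=\max(p,m+1)$, and assume that
\begin{equation}\label{eq:T}
P^j\to\widehat R^j\text{ is surjective for all }j<d.
\end{equation}
Suppose that some $S_n$-space has cohomology isomorphic to $R$, as a graded ring with $S_n$-action. Then
\[
\langle y\,e'_{d-p}\,g,f\rangle\equiv0\pmod p
\]
for every $\sigma$-invariant $f\in H_{2D}(\dspr_{n,\nu,s})$ and every $g\in\Z[x_1,\ldots,x_r]$ of degree $D-d$.
\end{thm}

We keep these hypotheses throughout the section, and let $X$ be such a space. Replacing $X$ by $|\mathrm{Sing}\,X|\times ES_n$, we may assume that it is a free $S_n$-CW complex. Put $X_C=X/C$.

\subsection{Localized equivariant cohomology}

A faithful character of $C$ gives a line bundle $\chi$ on $X_C$. Let $t=c_1(\chi)$, so that $pt=0$. We define $A$ to be the degree zero part of $H^*(X_C)[t^{-1}]$. It is a commutative $\F_p$-algebra.

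The multiplicative spectral sequence $H^i(C;R^j)\Rightarrow H^{i+2j}(X_C)$ has finitely many rows. After inverting $t$, the groups $H^i(C;R^j)$ with $i$ even all become $\widehat R^j$. The filtration by rows therefore gives a multiplicative filtration
\[
0=A_{-1}\subseteq A_0\subseteq\dots\subseteq A_D=A
\]
in which $\gr_jA=A_j/A_{j-1}$ is a subquotient of $\widehat R^j$. If $c\in H^{2j}(X_C)$, then $c/t^j\in A_j$, and its class in $\gr_jA$ is represented by the pullback of $c$ to $X$. No differential ends in the top row, so $\gr_DA$ is a subgroup of $\widehat R^D$.

The normalizer of $C$ acts on $A$ and preserves the filtration. We use two of its subgroups. One is $S_r$. The other is the group $\Gamma\cong\F_p^\times$ of permutations which normalize $C$ and fix $1,\ldots,r$ and $n$. It acts on $t$ through an isomorphism $\omega\colon\Gamma\to\F_p^\times$.

For $i\leq r$, the class $x_i$ lifts to $H^2(X_C)$, because the only possible differential on it lands in $H^3(C;\Z)=0$. Its lifts form a coset of $\F_pt$. The order of $\Gamma$ is prime to $p$, so there is a $\Gamma$-invariant lift $\tilde x_i$. Next, let $\mathcal{V}$ be the direct image under the covering $X\to X_C$ of a line bundle with first Chern class $x_n$. This bundle has rank $p$, and $c_p(\mathcal{V})$ pulls back to $y$. Define a ring homomorphism
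\[
\rho\colon P\to A,\qquad x_i\mapsto\xi_i=\tilde x_i/t,\qquad y\mapsto\eta=c_p(\mathcal{V})/t^p .
\]
Then $\rho(P^j)\subseteq A_j$. Let $J$ be the kernel of the induced graded homomorphism $P\to\gr A$. The description of the filtration, together with \eqref{eq:T}, gives the following.

\begin{lem}\label{lem:J}
The ideal $J$ contains the kernel of $P\to\widehat R$, and the two ideals agree in degree $D$. Moreover, $A_j=\rho(P^{\leq j})$ for $j<d$. \qed
\end{lem}

\subsection{A derivation}

\begin{lem}\label{lem:delta}
There is a derivation $\delta$ of the ring $\rho(P)$ such that $\delta\xi_i=\xi_i^p-\xi_i$ and $\delta\eta=-\eta$.
\end{lem}

\begin{proof}
Since $p=0$ in $H^*(X_C)[t^{-1}]$, reduction modulo $p$ embeds this ring in $H^*(X_C;\F_p)[t^{-1}]$. Let $\mathcal{P}$ be the first Steenrod reduced power if $p$ is odd, and $\mathrm{Sq}^2$ if $p=2$. It extends to the localization by the rule
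\[
\mathcal{P}(c/t^j)=(\mathcal{P}c-jt^{p-1}c)/t^j.
\]
It satisfies the Leibniz rule on reductions of integral classes; for $p=2$ this holds because $\mathrm{Sq}^1$ kills such classes. Put $\delta=t^{1-p}\mathcal{P}$. From $\mathcal{P}\tilde x_i=\tilde x_i^p$ we get $\delta\xi_i=\xi_i^p-\xi_i$.

The bundle $\chi$ is trivial on $X$, so $\mathcal{V}\otimes\chi\cong\mathcal{V}$ by the projection formula. Hence the polynomial $h(T)=\sum_jc_j(\mathcal{V})T^{p-j}$ satisfies $h(T+t)=h(T)$. The monic polynomial $h(T)-h(0)$ thus vanishes at $0,t,\ldots,(p-1)t$. After inverting $t$ the differences of these roots are units, and so $h(T)-h(0)=T^p-t^{p-1}T$. By Newton's identities, the $(p-1)$st power sum of the Chern roots of $\mathcal{V}$ equals $-t^{p-1}$. By the splitting principle, $\mathcal{P}c_p(\mathcal{V})$ is $c_p(\mathcal{V})$ times this power sum. Therefore $\delta\eta=-\eta$. The two formulas show in particular that $\delta$ preserves $\rho(P)$.
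\end{proof}

\begin{lem}\label{lem:linear}
There are $\alpha,\beta\in\F_p$ such that $\delta\xi_i\equiv\alpha\xi_i+\beta(\xi_1+\dots+\xi_r)$ modulo $A_0$ for all $i\leq r$.
\end{lem}

\begin{proof}
As $s\leq p$, we have $x_i^p=0$ in $R$, and so $\xi_i^p\in A_{p-1}$. For $j<p$, the space $\gr_jA$ is spanned by monomials of degree $j$ in the $\xi_i$, by Lemma~\ref{lem:J}. Hence $\Gamma$ acts on it by $\omega^{-j}$. On $\xi_i^p$ it acts by $\omega^{-p}=\omega^{-1}$, which differs from $\omega^{-j}$ for $2\leq j\leq p-1$. It follows that $\xi_i^p\in A_1$.

The $p$th power map therefore preserves $A_0$ and $A_1$, and induces an $S_r$-equivariant linear endomorphism of $\gr_1A$. This space is a quotient $P^1/J^1$ of the permutation module $P^1=\F_p^r$. It suffices to show that the image of $x_1$ under the endomorphism is a linear combination of $x_1$ and $e_1'$.

If $J^1$ contains a nonconstant vector, then it contains all the $x_i-x_j$, and the quotient is spanned by $x_1$. Otherwise, let $v\in P^1$ represent the image of $x_1$. For $\pi\in S_r$ fixing $1$, the vector $\pi v-v$ lies in $J^1$ and has first coordinate zero, so it vanishes. Thus $v$ is a linear combination of $x_1$ and $e'_1$.
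\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $\bar\delta$ be the derivation of $P$ given by $\bar\delta x_i=\alpha x_i+\beta e_1'$ and $\bar\delta y=-y$. By Lemmas~\ref{lem:delta} and~\ref{lem:linear}, every $h\in P^j$ satisfies
\[
\delta\rho(h)-\rho(\bar\delta h)\in\rho(P^{\leq j-1}).
\]
In particular, $\delta$ preserves $A_{d-1}=\rho(P^{\leq d-1})$. If $h\in J^d$, then $\rho(h)\in A_{d-1}$, and hence $\rho(\bar\delta h)\in A_{d-1}$. So $\bar\delta$ preserves $J^d$.

Since $d>m$, we have $e_d=0$ in $R$. The monomials of $e_d$ which are not fixed by $\sigma$ form free orbits, so their sum vanishes in $\widehat R$. Therefore
\[
h=e'_d+y\,e'_{d-p}\in J^d.
\]
Direct differentiation gives $\bar\delta e'_j=j\alpha e'_j+(r-j+1)\beta e'_1e'_{j-1}$. We claim that $y\,e'_{d-p}\in J$.

Suppose first that $m=0$. Then $d=p$, and the relation $e_1=0$ gives $e_1'\in J$. Modulo $J$ we find $\bar\delta h\equiv p\alpha e'_p-y=-y$, which proves the claim.

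Now suppose that $p=2$. Then $x_i^2\in J$, and so $e'_1e'_{j-1}\equiv je'_j$ modulo $J$. Hence $\bar\delta e'_j\equiv\kappa_je'_j$, where $\kappa_j=j(\alpha+(r-j+1)\beta)\in\F_2$ depends only on the parity of $j$. It follows that $\bar\delta h\equiv\kappa_dh+y\,e'_{d-2}$, which proves the claim in this case too.

Thus $y\,e'_{d-p}\,g\in J^D$. By Lemma~\ref{lem:J}, this element equals $(1+\sigma+\dots+\sigma^{p-1})c$ in $R$ for some $c\in R^D$. Its pairing with the invariant class $f$ is $p\langle c,f\rangle$.
\end{proof}

\begin{exe}\label{ex:32}
Take the Springer fiber $\spr_{(3,2)}$ and $p=2$, so that $\sigma=(4\ 5)$, $y=x_4x_5$ and $d=D=2$. The group $R^1$ has the basis $x_2,\ldots,x_5$, which is permuted by $\sigma$, so \eqref{eq:T} holds. The polynomial
\[
f=w_4w_5-(w_4+w_5)w_1+w_1w_2+w_1w_3-w_2w_3
\]
is killed by $\partial$, so it is a homology class by Lemma~\ref{lem:two-row}. It is $\sigma$-invariant and $\langle y,f\rangle=1$. Hence the Springer action is not realizable. The argument only uses the subgroup $S_3\times S_2$.
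\end{exe}

\section{Two-row \texorpdfstring{$\Delta$}{Delta}-Springer varieties}\label{sec:two-row}

In this section $s=2$ and $\nu=(a,b)$, so that $n=a+b+m$ and $D=b+m$.

\begin{thm}\label{thm:two-row}
The action of $S_n$ on $H^*(\dspr_{n,\nu,2})$ is realizable if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $b=0$;
\item $\nu=(1,1)$;
\item $m=0$ and $b=1$;
\item $m=0$ and $\nu=(2,2)$.
\end{enumerate}
In all other cases, no $S_n$-space has the same cohomology ring with the same action.
\end{thm}

\subsection{Classes detecting the obstruction}

\begin{prop}\label{prop:negative}
If none of (i)--(iv) holds, then no $S_n$-space has cohomology isomorphic to $R$ as a graded ring with $S_n$-action.
\end{prop}

\begin{proof}
We apply Theorem~\ref{thm:obstruction} with $p=2$ and $d=\max(2,m+1)$. By Lemma~\ref{lem:two-row}, the squarefree monomials of degree $j$ form a basis of $R^j$ for $j\leq m$. If $m=0$, then $x_2,\ldots,x_n$ form a basis of $R^1$. These bases are permuted by $\sigma$, and their fixed elements are monomials in $x_1,\ldots,x_r,y$. This proves \eqref{eq:T}.

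Write $v=w_{n-1}$ and $v'=w_n$. The remaining parameters fall into four cases. To each we attach minimal parameters $(a_0,b_0,m_0)$ and two polynomials $f_0$ and $g_0$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
\text{case}&(a_0,b_0,m_0)&f_0&g_0\\ \hline
m\geq1,\ a>b\geq1&(2,1,1)&vv'-w_1w_2&1\\
m\geq1,\ a=b\geq2&(2,2,1)&vv'(w_2+w_3-w_1)-(v+v')w_2w_3+w_1w_2w_3&x_1\\
m=0,\ a>b\geq2&(3,2,0)&vv'-(v+v')w_1+w_1w_2+w_1w_3-w_2w_3&1\\
m=0,\ a=b\geq3&(3,3,0)&
\det\left(\begin{smallmatrix}1&v+v'&vv'\\1&w_1+w_2&w_1w_2\\1&w_3+w_4&w_3w_4\end{smallmatrix}\right)&x_1
\end{array}
\]
In each row, $f_0$ is multilinear of degree $b_0+m_0$ in $a_0+b_0+m_0$ variables, and it is symmetric in $v$ and $v'$. One checks directly that $\partial^{m_0+1}f_0=0$ and $\langle yg_0,f_0\rangle=\pm1$. Note also that $d-2=m-m_0$.

We now add cups of both kinds. Put
\[
f=f_0\prod_{l=1}^{b-b_0}(w_{i_l}-w_{j_l})\prod_{l=1}^{m-m_0}w_{k_l},
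\qquad g=g_0\prod_{l=1}^{b-b_0}x_{i_l},
\]
where the indices $i_l,j_l,k_l$ are distinct and do not occur in $f_0$. There are enough indices because $a-b\geq a_0-b_0$. The polynomial $f$ is multilinear of degree $D$ and $\sigma$-invariant, and $\partial^{m+1}f=0$ by the Leibniz rule. So $f\in H_{2D}(\dspr_{n,\nu,2})$.

Every monomial of $f$ contains all the $w_{k_l}$. Hence only the term $\prod_lx_{k_l}$ of $e'_{d-2}$ contributes to the pairing, and
\[
\langle y\,e'_{d-2}\,g,f\rangle=\langle yg_0,f_0\rangle=\pm1.
\]
Theorem~\ref{thm:obstruction} now gives the result.
\end{proof}

\subsection{Actions in the extremal cases}

\begin{prop}\label{prop:extremal}
The action is realizable in cases (i), (ii) and (iii).
\end{prop}

\begin{proof}
In case (i), the variety is an exotic Springer fiber for a one-row bipartition \cite[Section 4.2]{LVW24}. By \cite[Section 6]{SW22} it is homotopy equivalent to the $2m$-skeleton of $(\PP^1)^n$ for the product cell structure. In particular, it is simply connected. Cellular approximation deforms $\Phi$ into this skeleton, which is $S_n$-stable. By Lemma~\ref{lem:two-row}, the resulting map is an equivariant isomorphism on cohomology, and so it is a homotopy equivalence.

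Case (ii) is part of Theorem~\ref{thm:spanning}.

In case (iii), the variety is a chain of $n-1$ projective lines, and its second homology consists of the linear forms in the $w_i$ with coefficient sum zero. Let $K_n$ be the union of $n$ discs along their common boundary circle, with $S_n$ permuting the discs. Then $H_2(K_n)$ is the same $S_n$-lattice. Both spaces are homotopy equivalent to wedges of $2$-spheres, so the isomorphism on $H_2$ is induced by a homotopy equivalence.
\end{proof}

\subsection{The partition \texorpdfstring{$(2,2)$}{(2,2)}}

\begin{prop}\label{prop:22}
The Springer action on $H^*(\spr_{(2,2)})$ is realizable.
\end{prop}

\begin{proof}
Put $\Lambda=H_2(\spr_{(2,2)})$ and $Q=H_4(\spr_{(2,2)})$. By Lemma~\ref{lem:two-row}, the lattice $\Lambda$ consists of the linear forms with coefficient sum zero. The lattice $Q$ is generated by
\begin{gather*}
q_{12|34}=(w_1-w_2)(w_3-w_4),\qquad q_{13|24}=-(w_1-w_3)(w_2-w_4),\\
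q_{14|23}=(w_1-w_4)(w_2-w_3),
\end{gather*}
with the single relation that their sum is zero. We have $gq_\pi=\mathrm{sgn}(g)q_{g\pi}$ for $g\in S_4$ and each of the three pairings $\pi$.

The space $\spr_{(2,2)}$ is a union of two copies of $\mathbb{S}^2\times\mathbb{S}^2$ along a sphere \cite{Weh09}, so it is simply connected. For simply connected CW complexes whose homology is free and concentrated in degrees $0$, $2$ and $4$, every isomorphism of cohomology rings is induced by a homotopy equivalence \cite{Whi49}. It therefore suffices to find a simply connected $S_4$-space with homology $\Z$, $\Lambda$, $Q$ and the correct coproduct $Q\to\Lambda\otimes\Lambda$. We build one space which is correct away from $2$ and another which is correct away from $3$, and then combine them.

\smallskip
\emph{A model away from $2$.} Let $K=K_4$ be the union of the discs $\mathbb{D}_1,\ldots,\mathbb{D}_4$, with a base point $o$ on the common boundary. Thus $H_2(K)=\Lambda$. Put $\widetilde N=\bigcup_{i\neq j}\mathbb{D}_i\times\mathbb{D}_j$. This space is obtained from $K\times K$ by removing four open $4$-cells, so it is simply connected. The map
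\[
\Lambda\otimes\Lambda=H_4(K\times K)\to H_4(K\times K,\widetilde N)=\Z^4
\]
takes the diagonal coefficients of a tensor. It is onto, as we see from $(w_i-w_j)\otimes(w_i-w_k)$. Hence $H_2(\widetilde N)=\Lambda\oplus\Lambda$, $H_3(\widetilde N)=0$, and $H_4(\widetilde N)$ consists of the tensors with zero diagonal.

Let $N$ be the quotient of $\widetilde N$ by the exchange of the two factors. This involution has a fixed point, so $N$ is simply connected \cite{Arm68}. With coefficients in $\Z[\frac12]$, the homology of $N$ is given by the coinvariants. Its reduced homology is therefore $\Lambda[\frac12]$ in degree $2$ and $Q[\frac12]$ in degree $4$. We embed $K$ in $N$ by $x\mapsto\{x,o\}$.

Let $\mathbb{S}_{ij}=\mathbb{D}_i\cup\mathbb{D}_j$. For $\pi=ij|kl$, the product $\mathbb{S}_{ij}\times\mathbb{S}_{kl}$ maps to $N$ and represents $(w_i-w_j)(w_k-w_l)$. The coproduct of this class is thus the same as in $(\PP^1)^4$, and hence as in $\spr_{(2,2)}$.

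\smallskip
\emph{A model away from $3$.} Identify $(\mathbb{S}_{ij},o)$ with the one-point compactification of $\R^{\{i,j\}}$, compatibly with permutations of the indices, so that the two discs correspond to the two sides of the diagonal. Then the top cell of $\mathbb{S}_{ij}\times\mathbb{S}_{kl}$ is the permutation representation $\R^4$. Let $\mathbb{B}\subset\R^4$ be the unit ball and $\mathbf{1}=\frac12(1,1,1,1)$. The radial characteristic maps of the top cells give maps
\[
\phi_\pi\colon(\mathbb{B},\partial\mathbb{B},\mathbf{1})\to(N,K,o)\qquad\text{with}\qquad g\circ\phi_\pi=\phi_{g\pi}\circ g.
\]
For a suitable orientation of $\R^4$, each $\phi_\pi$ represents $q_\pi$. We precompose with an equivariant self-map of $(\mathbb{B},\partial\mathbb{B})$ of degree one which collapses the closed hemisphere $\Sigma_+\subset\partial\mathbb{B}$ centered at $\mathbf{1}$ to that point. We may then assume that $\phi_\pi(\Sigma_+)=o$.

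Take three copies of $\mathbb{B}$, indexed by the pairings. Glue them to one another along $\Sigma_+$, and attach the opposite hemispheres to $K$ by the maps $\phi_\pi$. The result is a simply connected $S_4$-space $M$ with an equivariant map $M\to N$. It consists of $K$, one $3$-cell with constant attaching map, and three $4$-cells, each having that $3$-cell as its cellular boundary. Hence $H_2(M)=\Lambda$ and $H_3(M)=0$. The group $H_4(M)$ maps isomorphically onto the span of the differences $q_\pi-q_{\pi'}$, which has index $3$ in $Q$. In particular, $M\to N$ is a rational equivalence.

\smallskip
\emph{Combining the models.} We use Zabrodsky's mixing of homotopy types \cite{Zab70}. Let $X$ be the homotopy pullback of
\[
M[\tfrac13]\longrightarrow N_{(3)}[\tfrac13]\longleftarrow N_{(3)},
\]
formed with the functorial localizations of \cite{BK72}, so that $S_4$ acts on $X$. The middle term is the common rationalization. Thus $X$ is simply connected, $X[\frac13]\simeq M[\frac13]$ and $X_{(3)}\simeq N_{(3)}$. Its homology is the intersection of $H_*(M)[\frac13]$ and $H_*(N)_{(3)}$ in $H_*(N;\Q)$, which is $\Z\oplus\Lambda\oplus Q$. The coproduct is determined rationally, so it is the correct one.
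\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-row}]
Combine Propositions~\ref{prop:negative}, \ref{prop:extremal} and~\ref{prop:22}.
\end{proof}

\section{Beyond two rows}\label{sec:further}

\subsection{Partitions with long rows}

\begin{thm}\label{thm:long}
Let $\lambda$ be a partition of $n$ with $s\geq2$ rows, and let $p\geq s$ be a prime. If $\lambda_s>s(p-1)$, then no $S_n$-space has cohomology isomorphic to $H^*(\spr_\lambda)$ as a graded ring with $S_n$-action. This applies in particular whenever $\lambda_s\geq2s^2$.
\end{thm}

We apply Theorem~\ref{thm:obstruction} with $m=0$ and $d=p$. The first lemma verifies its hypothesis, and the second provides the homology class.

\begin{lem}\label{lem:low}
If $\lambda_s\geq2p-1$, then $R=R_\lambda$ satisfies \eqref{eq:T}.
\end{lem}

\begin{proof}
Let $\mu$ be any partition with $s$ rows. We first show that, in degrees at most $\mu_s$, the ring $R_\mu$ is defined by the relations $x_i^s$ and $e_1,e_2,\ldots$ alone. Consider a generator $e_k(S)$ as in \eqref{eq:tanisaki}, where $S$ omits $j$ indices. The bound reads $k>\sum_i\min(\mu_i,j)-j$.

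If $j\leq\mu_s$, then $k>(s-1)j$. Modulo $e_1,e_2,\ldots$, the element $e_k(S)$ is, up to sign, the complete symmetric polynomial of degree $k$ in the $j$ omitted variables. This lies in the ideal generated by the $x_i^s$. If $\mu_s<j\leq\mu_1$, then $k>(s-1)\mu_s\geq\mu_s$. If $j>\mu_1$, then $k>|S|$ and the generator is zero.

Now put $R'=\Z[x_1,\ldots,x_r]/(x_i^s,e'_1,\ldots,e'_r)$. Removing $p$ boxes from $\lambda$ always leaves a partition $\mu$ with $s$ rows of length at least $p-1$. So $R_\mu$ agrees with $R'$ in degrees less than $p$. Applying Theorem~\ref{thm:GLW}(3) $p$ times, we obtain
\[
\Hilb(R;q)\equiv(1+q+\dots+q^{s-1})^p\,\Hilb(R';q)\pmod{q^p}.
\]
Choose homogeneous polynomials $h$ in $x_1,\ldots,x_r$ which form a basis of $R'$ in degrees less than $p$. The ring $R/(x_{r+1},\ldots,x_n)$ is a quotient of $R'$. By induction on the degree, the products $h\,x_{r+1}^{\alpha_1}\cdots x_n^{\alpha_p}$ with all $\alpha_i<s$ therefore span $R$ in degrees less than $p$. By the congruence, they form a basis in these degrees. This basis is permuted by $\sigma$, and its fixed elements are those with all $\alpha_i=0$.
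\end{proof}

\begin{lem}\label{lem:seed}
Put $k=s(p-1)+1$ and $N=sk$. There is a polynomial $f_0\in\Z[w_1,\ldots,w_N]$ with the following properties.
\begin{enumerate}
\item It is a rational linear combination of products of $k$ Vandermonde determinants in disjoint sets of $s$ variables.
\item It is symmetric in the last $p$ variables.
\item Some monomial which is linear in each of the last $p$ variables has a coefficient prime to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be the vector space over $\overline{\F}_p$ with basis $\epsilon_1,\ldots,\epsilon_s$. On its symmetric algebra, consider the Cartier operator
\[
\Theta=\prod_{i=1}^s(\partial/\partial\epsilon_i)^{p-1}.
\]
The $p$th powers of the partial derivatives act by zero. In the algebra of differential operators that these derivatives generate, $\Theta$ therefore spans the component of top degree. This line is a representation of $SL(V)$, so $\Theta$ commutes with $SL(V)$.

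Put $c=p+s(p-1)$. Then $\Theta$ maps $\mathrm{Sym}^cV$ to polynomials of degree $p$ which are killed by all partial derivatives, that is, to $\spn(\epsilon_1^p,\ldots,\epsilon_s^p)$. The group $SL(V)$ acts on this space with determinant one. Since $N-p=(s-1)c$, we can define a function of vectors $v_1,\ldots,v_{N-p},v\in V$ by
\[
\overline G=\det\bigl(v^p,\ \Theta(v_1\cdots v_c),\ \ldots,\ \Theta(v_{N-p-c+1}\cdots v_{N-p})\bigr).
\]
It is an $SL(V)$-invariant polynomial with coefficients in $\F_p$, and it is linear in each $v_i$. It is also a linear form in the $p$th powers of the coordinates $a_1,\ldots,a_s$ of $v$.

In every characteristic, the $SL_s$-invariants of several vectors are generated by the $s\times s$ determinants \cite{DP76}. Hence $\overline G$ is the reduction of an integer combination $G$ of products of determinants, which is linear in each $v_i$ and homogeneous of degree $p$ in $v$. Let $Z$ be its polarization over $\Q$. This is the multilinear function of $N$ vectors which is symmetric in the last $p$ of them and equals $G$ when these all equal $v$. It is a rational combination of products of $k$ determinants in disjoint sets of vectors.

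Evaluate $Z$ on basis vectors, and let $\epsilon_j$ occur $\gamma_j$ times among the last $p$ arguments. The value is $\gamma_1!\cdots\gamma_s!/p!$ times a coefficient of $a^\gamma$ in $G$. If some $\gamma_j$ equals $p$, this factor is $1$. Otherwise the coefficient is divisible by $p$. So all these values lie in $\Z_{(p)}$.

Now take $v=\epsilon_2$. Choose the other arguments among the basis vectors so that the $s-1$ products in $\overline G$ are $\epsilon_i^p(\epsilon_1\cdots\epsilon_s)^{p-1}$ for $i\neq2$. The operator $\Theta$ sends this monomial to $\pm\epsilon_i^p$, so $\overline G=\pm1$. The corresponding value of $Z$ is thus a unit of $\Z_{(p)}$.

Finally, substitute $\sum_jw_i^{j-1}\epsilon_j$ for the $i$th argument of $Z$. The determinants become Vandermonde determinants, and the coefficients of the resulting polynomial are the values of $Z$ on basis vectors. Clearing denominators, which are prime to $p$, gives $f_0$.
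\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We have $\lambda_s\geq k\geq2p-1$, so Lemma~\ref{lem:low} applies and the first $k$ columns of $\lambda$ have length $s$. Write $f_0$ in the last $N$ of the variables $w_1,\ldots,w_n$. Multiply it by Vandermonde determinants in the other variables, one for each remaining column of $\lambda$. By Lemma~\ref{lem:vandermonde}, the product $f$ lies in $H_{2D}(\spr_\lambda)$. It is $\sigma$-invariant, and $\langle yg,f\rangle$ is prime to $p$ for some monomial $g$ in $x_1,\ldots,x_r$. Theorem~\ref{thm:obstruction} gives the first assertion. For the second, Bertrand's postulate provides a prime with $s\leq p<2s$.
\end{proof}

\subsection{A curve in type \texorpdfstring{$E_8$}{E8}}

Let $e$ be a subregular nilpotent element in type $E_8$. Then $\spr_e$ is a tree of eight projective lines, and $H^2(\spr_e)$ is the root lattice $L$ with the reflection action of $W$, see \cite{Slo80}. Realizing this action is an instance of Steenrod's problem on equivariant Moore spaces. We apply the method of Carlsson \cite{Car81}, in the form given by Benson--Habegger \cite{BH87}.

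\begin{thm}\label{thm:E8}
There is no $W$-space whose reduced cohomology is $L$, concentrated in degree $2$. In particular, the Springer action on $H^*(\spr_e)$ is not realizable.
\end{thm}

\begin{proof}
Let $\mathcal{H}\subset\F_2^8$ be the extended Hamming code, that is, the space of affine functions on $\F_2^3$. It has dimension $4$ and equals its own orthogonal complement. There are orthogonal roots $\alpha_i$, indexed by $i\in\F_2^3$, such that
\[
L=\Bigl\{\tfrac12\sum_ic_i\alpha_i\Bigm| c\in\Z^8,\ c\bmod2\in\mathcal{H}\Bigr\}.
\]
The reflections $\tau_i$ in these roots generate a group $\Pi\cong(\Z/2)^8$. Write $S=H^*(\Pi;\F_2)=\F_2[t_i\mid i\in\F_2^3]$ and $\overline L=L/2L$.

Suppose that $X$ is a space as in the statement, with Borel construction $X_\Pi$. The relative cohomology $H^*(B\Pi,X_\Pi;\F_2)$ is isomorphic to $H^{*-3}(\Pi;\overline L)$ as an $S$-module. Let $\mathfrak{a}\subset S$ be its annihilator. The Cartan formula and induction on $j$ show that $\mathrm{Sq}^j\mathfrak{a}\subseteq\mathfrak{a}$ for all $j$. By a theorem of Serre \cite{Ser65}, the zero set of a homogeneous ideal with this property is a finite union of linear subspaces defined over $\F_2$.

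We now compute this zero set. The module $H^*(\Pi;\overline L)$ is the cohomology of $S\otimes\overline L$ for the differential $\sum_it_i\otimes(\tau_i-1)$. Reduction of $c$ modulo $2$ gives a surjection $\overline L\to\mathcal{H}$. Its kernel is spanned by the $\alpha_i$ and is isomorphic to $\F_2^8/\mathcal{H}=\mathcal{H}^*$. The operator $\tau_i-1$ sends the vector with coordinates $c$ to $c_i\alpha_i$. So the differential factors through the map $S\otimes\mathcal{H}\to S\otimes\mathcal{H}^*$ given by the bilinear form $\sum_it_ic_ic'_i$. By the Cauchy--Binet formula, the determinant of this map is
\[
F=\sum_B\prod_{i\in B}t_i,
\]
where $B$ runs over the affinely independent four-element subsets of $\F_2^3$. As $F\neq0$, the map is injective, and $H^*(\Pi;\overline L)$ is its cokernel. The zero set of $\mathfrak{a}$ is therefore the hypersurface $F=0$.

It follows that $F$ is a product of four linear forms. Since $F$ is multilinear, these involve disjoint sets of variables. All eight variables occur in $F$, so two of them belong to the same factor, and no monomial of $F$ contains both. This is impossible, because any two points of $\F_2^3$ lie in some $B$.
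\end{proof}

\end{document}
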